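\documentclass[oneside,openany]{amsbook}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathbb{A}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cBT}{\mathcal{BT}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\bsl}{\backslash}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bv}{\mathbf{v}}

\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\frontmatter
\title{Modular symbols on arithmetic quotients of the Bruhat-Tits
building via Sperner's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
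Let $d \ge 2$, let $F$ be a global field of characteristic $p>0$ with a
fixed place $\infty$, and let $\Gamma \subset \GL_d(F)$ be an arithmetic
subgroup. Consider the top Borel-Moore homology of the quotient by $\Gamma$
of the Bruhat-Tits building of $\PGL_d(F_\infty)$. Kondo and Yasuda proved
that modular symbols span this group rationally, and they bounded the
exponent of the integral cokernel.

We give an elementary proof of their theorem. A form of Sperner's lemma
(Proposition~\ref{prop:sperner}) yields a formula which writes every cycle
as a finite combination of modular symbols. The formula also removes the
power of $p$ from their bounds (Theorem~\ref{thm:main}). In particular,
modular symbols generate the integral homology when $\Gamma$ is
$p'$-torsion free.
\end{abstract}

\maketitle
\tableofcontents

\mainmatter

\chapter{Introduction}

\section{Modular symbols in positive characteristic}
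A classical modular symbol is the homology class of a path joining two cusps
of a modular curve \cite{Manin}. There are versions for $\GL_d$ over $\Q$,
due to Ash and Rudolph \cite{AR}, and for $\GL_2$ over $\mathbb{F}_q(T)$,
due to Teitelbaum \cite{Tei}.

Kondo and Yasuda \cite{KY} treat $\GL_d$ over any global field $F$ of
characteristic $p>0$ with a chosen place $\infty$. Let $\cBT_\bullet$ be the
Bruhat-Tits building of $\PGL_d(F_\infty)$ and let $\Gamma$ be an arithmetic
subgroup. Each basis of $F^d$ determines an apartment, and hence a class in
\[
H=H^\BM_{d-1}(\Gamma \bsl \cBT_\bullet,\Z).
\]
These classes are the modular symbols, and $\MS(\Gamma)$ is the subgroup
that they generate. The group $H$ is of interest because its elements are
integral automorphic forms which are Steinberg at $\infty$.

The main theorem of that memoir \cite[\S 4.5, Theorem 12]{KY} says that
$\MS(\Gamma)$ spans the homology with rational coefficients, that
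$H=\MS(\Gamma)$ if $d=2$, and that in general $H/\MS(\Gamma)$ is killed by
\[
p^{e(d)}N, \qquad e(d)=(d-2)\left(1+\frac{(d-1)(d-2)}{2}\right).
\]
Here $N=1$ if $\Gamma$ is $p'$-torsion free. For other $\Gamma$, one may take
for $N$ either the index of a suitable $p'$-torsion free subgroup or an
explicit constant independent of $\Gamma$.

\section{Our result}
We prove all of these assertions, with $N$ in place of $p^{e(d)}N$. The
precise statement is Theorem~\ref{thm:main} in Section~\ref{sec:statement}.
If $d=1$, the building is a point and $H=\MS(\Gamma)=\Z$. We therefore assume
$d \ge 2$ throughout.

\section{Outline of proof}
\subsection{}
The vertices of the building are represented by lattices in $F_\infty^d$ of
bounded volume. By Minkowski's argument, there is a discrete $\Gamma$-stable
subgroup $\Lambda \subset F^d$ such that each vertex $x$ contains a nonzero
vector $s(x) \in \Lambda$. If $\Gamma$ is $p'$-torsion free, the stabilizer of
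$x$ is a $p$-group and fixes such a vector. We may then take $s$ to be
$\Gamma$-equivariant.

\subsection{}
The $d$ vertices of a chamber $\sigma$ now give $d$ vectors, and so a modular
symbol $\beta_{s(\sigma)}$, taken to be zero if the vectors are dependent. We
show that every cycle $\xi \in H$ satisfies
\[
\xi=(-1)^{d-1}\sum_{\sigma \bmod \Gamma} \xi(\sigma)\,\beta_{s(\sigma)},
\]
and that the sum is finite. For a general $\Gamma$, the same formula holds
after averaging over several choices of each $s(x)$.

\subsection{}
The formula is checked on the building, one chamber $\tau$ at a time. The
chamber $\tau$ assigns one of $d$ colours to each nonzero vector, and the
apartment of a basis contains $\tau$ exactly when the basis shows all the
colours. So the right hand side is a weighted count of the chambers which
are fully coloured by $s$. As in Sperner's lemma, the count is unchanged when
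a vertex is recoloured. We recolour until $\tau$ is the only fully coloured
chamber.

\section{Comparing with the Kondo-Yasuda method}
The proof in \cite{KY} uses Harder-Narasimhan filtrations, after Grayson
\cite{Gra}, to identify a neighbourhood of infinity in $\cBT_\bullet$ with the
Tits building up to homotopy. It goes on to use the Solomon-Tits theorem, two
spectral sequences, bounds for the homology of finite $p$-groups, an inverse
limit, and a comparison of two definitions of modular symbol.

We need none of these steps, and we quote no result of \cite{KY}. We do follow
its definitions, and its use of the transfer and of a Sylow subgroup to pass
to a subgroup of finite index (Section~\ref{sec:transfer}). Beyond textbook
algebra, our only inputs are the standard facts on global fields listed in
Section~\ref{sec:arith} and the fact that a compact subgroup of $\GL_d$ over a
nonarchimedean local field stabilizes a lattice.

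\section{Remarks}
\subsection{Sources of the ideas}
The invariance of a signed count of fully coloured simplices is the classical
mechanism behind Sperner's lemma \cite{Sperner}. We express it by determinants,
in the spirit of the proof by volumes of McLennan and Tourky \cite{MT}. The
position of a vector in a lattice chain, and the resulting sign attached to a
tuple of vectors, appear in de Shalit's work on residues \cite{dS}. Sending a
cell to the symbol of its short vectors is familiar from Voronoi theory over
$\Q$; see \cite{AGM}. The relation used for $d=2$ in Section~\ref{sec:two} is
the analogue of Manin's observation that elliptic elements give trivial
symbols \cite{Manin}.

\subsection{Related work}
For $d=2$, Serre \cite[II.2.9]{Serre} uses the lines fixed by finite
$p$-subgroups to describe the part of the tree where the stabilizers are
nontrivial. B\"ockle and Chinthalagiri Venkata \cite{BC} extend that
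description to principal congruence subgroups in higher rank by adapting
Grayson's method. They leave the comparison with apartment classes to later
work, and we do not use their results.

\chapter{The building and its apartments}
\label{ch:building}
In this chapter we fix notation for the building, define the colour of a
vector, and write the fundamental class of an apartment as a determinant.

\section{Lattices and chambers}
\subsection{}
\label{sec:lattices}
Let $K$ be a nonarchimedean local field with valuation ring $\cO$ and
uniformizer $\varpi$. Let $V=K^d$ be the space of column vectors. For a lattice
$M=g\cO^d$ with $g \in \GL_d(K)$, let $\nu(M)$ be the valuation of $\det g$.
If $M' \subset M$, then $\nu(M')-\nu(M)$ is the length of $M/M'$. If this length
is $k$, then $M$ lies between $M'$ and $\varpi^{-k}M'$. Hence:
\begin{equation}
\label{eq:finite}
\text{a given lattice lies in only finitely many lattices with a given $\nu$.}
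\end{equation}

\subsection{}
The vertices of $\cBT_\bullet$ are the homothety classes of lattices. Since
$\nu(\varpi M)=\nu(M)+d$, each class has exactly one member $x$ with
$0 \le \nu(x) \le d-1$. \emph{We identify the vertex with this lattice $x$},
and call $\nu(x)$ its type. A chamber, or $(d-1)$-simplex, is a chain $\sigma$ of
lattices
\[
\sigma_0 \supset \sigma_1 \supset \dots \supset \sigma_{d-1}
\supset \varpi\sigma_0, \qquad \nu(\sigma_j)=j.
\]
We define $\sigma_j$ for all $j \in \Z$ by $\sigma_{j+d}=\varpi\sigma_j$. The
simplices are the faces of the chambers, and those of dimension $d-2$ are
called panels. Each vertex lies in finitely many chambers.

\subsection{}
We orient each simplex by listing its vertices in increasing order of type. A
panel without a vertex of type $j$ then has the same sign $(-1)^j$ in the
boundary of every chamber containing it. So a possibly infinite chain
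$\sum_\sigma z(\sigma)\sigma$ of chambers is a cycle if and only if
\begin{equation}
\label{eq:harmonic}
\sum_{\sigma \supset \rho} z(\sigma)=0 \quad \text{for every panel $\rho$.}
\end{equation}
A $\Q$-valued function $z$ on the chambers satisfying \eqref{eq:harmonic} is
called harmonic.

\section{Colours}
\subsection{}
Fix a chamber $\tau$. The \emph{level} of a nonzero vector $v \in V$ is
\[
\ell_\tau(v)=\max\{i \in \Z \mid v \in \tau_i\},
\]
and its \emph{colour} is $\ell_\tau(v) \bmod d$. Multiplication by $\varpi$
raises the level by $d$ and keeps the colour. A discrete subgroup of $V$ meets
$\tau_n$ only in $0$ for large $n$, so the levels of its nonzero elements are
bounded above.

\begin{lem}
\label{lem:nakayama}
Suppose that $v_0,\dots,v_{d-1}$ have distinct colours and have levels less
than $n+d$. Then $\tau_n=\bigoplus_j \cO\varpi^{k_j}v_j$ for some integers
$k_j \ge 0$. In particular, a lattice containing all the $v_j$ contains $\tau_n$.
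\end{lem}
\begin{proof}
Choose $k_j \ge 0$ so that the levels of the $\varpi^{k_j}v_j$ are
$n,\dots,n+d-1$ in some order. Each $\tau_i/\tau_{i+1}$ is one dimensional over
the residue field, so these $d$ vectors give a basis of
$\tau_n/\tau_{n+d}=\tau_n/\varpi\tau_n$. Now apply Nakayama's lemma.
\end{proof}

\subsection{}
Let $\be_0,\dots,\be_{d-1}$ be the standard basis of $\Q^d$, with indices read
modulo $d$, and put $\bc_\tau(v)=\be_{\ell_\tau(v)}$. For a tuple
$\bv=(v_0,\dots,v_{d-1})$ of nonzero vectors, define a function $[\bv]$ on the
chambers by
\[
[\bv](\tau)=\det\bigl(\bc_\tau(v_0),\dots,\bc_\tau(v_{d-1})\bigr)
\in \{0,\pm 1\}.
\]
It is nonzero at $\tau$ exactly when the colours are distinct. By
Lemma~\ref{lem:nakayama}, $[\bv]=0$ unless $\bv$ is a basis of $V$.

\section{The fundamental class}
The apartment of a basis $\bv$ is the full subcomplex on the classes of the
lattices $\bigoplus_j \cO\varpi^{k_j}v_j$ with $k_j \in \Z$. If $\tau$ is a chamber
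of it, each step from $\tau_i$ to $\tau_{i+1}$ raises one exponent $k_j$ by one,
and $d$ consecutive steps raise each exponent once. As in \cite[\S 3.3]{KY},
give $\tau$ the orientation in which the $j$-th vertex is the one reached by
raising $k_j$. The fundamental class is the sum of the chambers of the
apartment, oriented in this way.

\begin{lem}
\label{lem:class}
The fundamental class of the apartment of $\bv$ is
$(-1)^{d-1}\sum_\tau [\bv](\tau)\,\tau$, and $[\bv]$ is harmonic.
\end{lem}
\begin{proof}
If $[\bv](\tau) \ne 0$, then Lemma~\ref{lem:nakayama}, applied to all large $n$,
shows that $\tau$ is in the apartment. Conversely, let $\tau$ be in the
apartment. If the step from $\tau_i$ to $\tau_{i+1}$ raises $k_j$, then $v_j$ has
colour $i$ and the vertex reached has type $i+1$ modulo $d$. So the colours are
distinct, and the coefficient of $\tau$ is the sign of the permutation
$j \mapsto \ell_\tau(v_j)+1$ of $\Z/d\Z$. This sign is $(-1)^{d-1}[\bv](\tau)$.

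A panel of the apartment lies in two of its chambers. They differ by the
exchange of two consecutive steps, so $[\bv]$ takes opposite values on them.
\end{proof}

\chapter{Arithmetic quotients and their modular symbols}
We recall the definitions needed for the theorem, and translate them into
statements about harmonic functions on the building. The theorem is stated in
Section~\ref{sec:statement}.

\section{Arithmetic subgroups}
\label{sec:arith}
\subsection{}
Let $F$ be a global field of characteristic $p>0$, let $\infty$ be a place of
$F$, and put $K=F_\infty$. Let $A \subset F$ be the ring of elements integral
outside $\infty$, and $\A^\infty$ the ring of adeles outside $\infty$. We use
the product formula and the following standard facts: $A$ is discrete and
cocompact in $K$, its field of fractions is $F$, and $A/aA$ is finite for
$a \neq 0$.

An arithmetic subgroup is a group $\Gamma=\GL_d(F) \cap \bK$, where
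$\bK \subset \GL_d(\A^\infty)$ is a compact open subgroup. It is $p'$-torsion free
if all its elements of finite order have $p$-power order. (In \cite{KY}, $g$
acts on row vectors by $v \mapsto vg^{-1}$. The automorphism
$g \mapsto {}^tg^{-1}$ converts that convention to ours and preserves all the
hypotheses below.)

\subsection{}
Since $\bK$ is compact and open, there is a nonzero $a \in A$ with
\begin{equation}
\label{eq:a}
\{\gamma \in \SL_d(A) \mid \gamma \equiv 1 \bmod a\}
\subset \Gamma \subset a^{-1}\Mat_d(A).
\end{equation}
Thus $\Gamma$ is discrete in $\GL_d(K)$, and the stabilizer in $\Gamma$ of a
lattice is finite. By compactness of $\bK$, the determinant of $\gamma \in \Gamma$
is a unit at every place other than $\infty$. By the product formula it is a unit
at $\infty$ too. Hence $\Gamma$ preserves $\nu$, types and orientations, and
\[
[\gamma\bv](\gamma\tau)=[\bv](\tau) \qquad (\gamma \in \Gamma).
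\]
We write $\Gamma_\sigma$ for the stabilizer of a simplex $\sigma$. It fixes each
vertex of $\sigma$ and is finite.

\section{Borel-Moore homology}
The simplices of $\Gamma \bsl \cBT_\bullet$ are the $\Gamma$-orbits of simplices.
Let $R$ be $\Z$ or $\Q$. As there are no simplices of dimension $d$, the group
$H^\BM_{d-1}(\Gamma \bsl \cBT_\bullet,R)$ consists of the cycles among all
$R$-valued functions $\xi$ on the orbits of chambers.

Let $H(\Gamma,R)$ be the group of $\Gamma$-invariant harmonic functions $z$ such
that $z(\sigma) \in |\Gamma_\sigma|R$ for every chamber $\sigma$.

\begin{lem}
\label{lem:lift}
The rule $z(\sigma)=|\Gamma_\sigma|\,\xi(\Gamma\sigma)$ identifies
$H^\BM_{d-1}(\Gamma \bsl \cBT_\bullet,R)$ with $H(\Gamma,R)$.
\end{lem}
\begin{proof}
Let $\rho$ be a panel. Since $\Gamma$ preserves types, the orbits of chambers
having $\Gamma\rho$ as a face correspond bijectively to the $\Gamma_\rho$-orbits of
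chambers $\sigma \supset \rho$. The $\Gamma_\rho$-orbit of $\sigma$ has
$|\Gamma_\rho|/|\Gamma_\sigma|$ elements. Therefore
\[
\sum_{\sigma \supset \rho} z(\sigma)
=|\Gamma_\rho| \sum_{\Gamma\sigma \text{ with face } \Gamma\rho} \xi(\Gamma\sigma),
\]
and $z$ is harmonic exactly when $\xi$ is a cycle.
\end{proof}

\section{Definition of modular symbols}
\subsection{}
For a tuple $\bv$ of $d$ nonzero vectors of $F^d$, put
\[
[\bv]_\Gamma=\sum_{\gamma \in \Gamma}[\gamma\bv].
\]
Let us check that the sum is finite at each chamber $\tau$. We may assume that
$\bv$ is a basis; put $M=\bigoplus_j \cO v_j$. By \eqref{eq:a}, all the
$\gamma v_j$ lie in one discrete subgroup of $V$, so their levels are less than
some $n$. If $[\gamma\bv](\tau) \neq 0$, then $\gamma M \supset \tau_n$ by
Lemma~\ref{lem:nakayama}. By \eqref{eq:finite}, this leaves finitely many
$\gamma M$, and hence finitely many $\gamma$.

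\subsection{}
For a basis $\bv$ of $F^d$, the modular symbol
$\beta_\bv \in H^\BM_{d-1}(\Gamma \bsl \cBT_\bullet,\Z)$ is the pushforward of the
fundamental class of the apartment of $\bv$. By Lemma~\ref{lem:class}, it is given
by the finite sums
\[
\beta_\bv(\Gamma\tau)=(-1)^{d-1}\sum_{\tau' \in \Gamma\tau}[\bv](\tau').
\]
Thus $\beta_\bv$ corresponds to $(-1)^{d-1}[\bv]_\Gamma$ under
Lemma~\ref{lem:lift}. Let $\MS(\Gamma)$ be the group generated by the $\beta_\bv$.
We identify it with the subgroup of $H(\Gamma,\Z)$ generated by the $[\bv]_\Gamma$.

\section{Statement of the theorem}
\label{sec:statement}
For a place $\wp \neq \infty$, let $F_\wp$ be the completion, $\cO_\wp$ its
valuation ring, and $q_\wp$ the order of its residue field.

\begin{thm}
\label{thm:main}
Let $\Gamma$ be an arithmetic subgroup, and put
$H=H^\BM_{d-1}(\Gamma \bsl \cBT_\bullet,\Z)$.
\begin{enumerate}
\item $H^\BM_{d-1}(\Gamma \bsl \cBT_\bullet,\Q)=\MS(\Gamma) \otimes \Q$.
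\item If $\Gamma$ is $p'$-torsion free, then $H=\MS(\Gamma)$.
\item If $\wp \ne \infty$ and $\Gamma'=\Gamma \cap \bK_\wp$ for a pro-$p$ compact
open subgroup $\bK_\wp$ of $\GL_d(F_\wp)$, then
$[\Gamma:\Gamma']H \subset \MS(\Gamma)$.
\item For every place $\wp \neq \infty$, we have
$\prod_{i=1}^d (q_\wp^i-1) \cdot H \subset \MS(\Gamma)$.
\item If $d=2$, then $H=\MS(\Gamma)$.
\end{enumerate}
\end{thm}

Each part implies the part of \cite[Theorem 12]{KY} with the same number. There,
(2), (3) and (4) carry the extra factor $p^{e(d)}$, and (4) is stated for a place
with $q_\wp$ minimal.

\chapter{Sperner's lemma on the building}
This chapter contains the main step of the proof. It uses only the setting of
Chapter~\ref{ch:building}, and the group $\Gamma$ plays no role.

\section{Recolouring a vertex}
Let $E \subset \Q^d$ be the set of vectors whose coordinates have sum $1$. For a
map $f$ from the vertices to $E$ and a chamber $\sigma$, put
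\[
D_f(\sigma)=\det\bigl(f(\sigma_0),\dots,f(\sigma_{d-1})\bigr).
\]

\begin{lem}
\label{lem:move}
If two such maps $f,f'$ differ at only finitely many vertices, and $z$ is
harmonic, then
$\sum_\sigma z(\sigma)\bigl(D_f(\sigma)-D_{f'}(\sigma)\bigr)=0$.
\end{lem}
\begin{proof}
We may assume that $f$ and $f'$ differ at a single vertex $x$, say of type $k$.
Only the chambers $\sigma$ with $\sigma_k=x$ contribute. For these,
$D_f(\sigma)-D_{f'}(\sigma)$ is the determinant whose $k$-th column is
$f(x)-f'(x)$ and whose $j$-th column is $f(\sigma_j)$ for $j \ne k$. Add all the
other rows to the top row. That row becomes $0$ in column $k$ and $1$ elsewhere.
Expanding along it gives
\[
D_f(\sigma)-D_{f'}(\sigma)=\sum_{j \neq k}(-1)^j\mu_j(\sigma),
\]
where the minor $\mu_j(\sigma)$ omits column $j$. It therefore depends only on the
panel $\rho$ obtained by removing $\sigma_j$ from $\sigma$. This panel contains $x$,
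so every chamber containing $\rho$ contains $x$. Grouping the chambers by $\rho$
and using \eqref{eq:harmonic}, we get
$\sum_{\sigma \ni x} z(\sigma)\mu_j(\sigma)=0$ for each $j \neq k$.
\end{proof}

\section{Counting fully coloured chambers}
Let $\Lambda \subset V$ be a discrete subgroup. Each vertex $x$ is a compact subset
of $V$, so $x \cap \Lambda$ is finite. Suppose that for every vertex $x$ we are given
a nonempty set
\[
S(x) \subset (x \cap \Lambda) \setminus \{0\}.
\]
For a chamber $\sigma$, put $S(\sigma)=S(\sigma_0) \times \dots \times S(\sigma_{d-1})$.

\begin{prop}
\label{prop:sperner}
For every harmonic function $z$ and every chamber $\tau$, we have
\begin{equation}
\label{eq:sperner}
z(\tau)=\sum_\sigma \frac{z(\sigma)}{|S(\sigma)|}
\sum_{\bv \in S(\sigma)}[\bv](\tau),
\end{equation}
and only finitely many chambers $\sigma$ contribute to the sum.
\end{prop}
\begin{proof}
Levels and colours are taken with respect to $\tau$. Let $f(x) \in E$ be the average
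of $\bc_\tau(v)$ over $v \in S(x)$. By multilinearity, the right hand side of
\eqref{eq:sperner} is $\sum_\sigma z(\sigma)D_f(\sigma)$.

We compare $f$ with a second colouring. In each vertex $x$ choose a nonzero vector
$w(x)$ of least level. Call that level $m(x)$, and put $f_0(x)=\bc_\tau(w(x))$. Since
$x \subset \tau_{m(x)}$, we have $m(x) \le \nu(x)<d$.

\emph{Step 1: $D_{f_0}(\tau)=1$, and $D_{f_0}(\sigma)=0$ for $\sigma \neq \tau$.}
The first claim holds because $m(\tau_j)=j$. Suppose that $D_{f_0}(\sigma) \neq 0$,
and put $r=m(\sigma_0)$. The inclusions
$\sigma_0 \supset \dots \supset \sigma_{d-1} \supset \varpi\sigma_0$ give
\[
r=m(\sigma_0) \le m(\sigma_1) \le \dots \le m(\sigma_{d-1}) \le r+d.
\]
The $m(\sigma_j)$ are distinct modulo $d$, so $m(\sigma_j)=r+j$. By
Lemma~\ref{lem:nakayama} applied to the vectors $w(\sigma_j) \in \sigma_0$, we have
$\tau_r \subset \sigma_0$. Hence $\sigma_0=\tau_r$ and $r=\nu(\sigma_0)=0$. Now
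$\sigma_j \subset \tau_j$ for all $j$, and comparing $\nu$ gives $\sigma=\tau$.

\emph{Step 2: far from $\tau$, the maps $f$ and $f_0$ miss a common colour.}
Choose $n \ge 0$ with $\Lambda \cap \tau_n=0$. Call a chamber $\sigma$ \emph{near} if
$\sigma_0 \supset \tau_n$. By \eqref{eq:finite}, there are finitely many near chambers.

Suppose that $\sigma$ is not near. The vectors $w(\sigma_j)$ and the elements of the
sets $S(\sigma_j)$, for $0 \le j \le d-1$, all lie in $\sigma_0$ and have level less
than $n+d$. By Lemma~\ref{lem:nakayama}, some colour $i$ does not occur among them.
So the $i$-th coordinate of every $f(\sigma_j)$ and of every $f_0(\sigma_j)$ is zero.
In particular $D_f(\sigma)=0$, which proves the finiteness assertion.

\emph{Step 3: recolouring.}
Let $f_1$ agree with $f$ at the vertices of near chambers and with $f_0$ at all other
vertices. Then $D_{f_1}=D_f$. On a near chamber this holds by definition, and on any
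other chamber both determinants have a zero row by Step 2. As $f_1$ and $f_0$ differ
at finitely many vertices, Lemma~\ref{lem:move} and Step 1 give
\[
\sum_\sigma z(\sigma)D_f(\sigma)=\sum_\sigma z(\sigma)D_{f_1}(\sigma)
=\sum_\sigma z(\sigma)D_{f_0}(\sigma)=z(\tau). \qedhere
\]
\end{proof}

\chapter{Proof of the theorem}
We return to an arithmetic subgroup $\Gamma$. We choose $\Lambda$ and the sets $S(x)$
equivariantly, and collect the terms of \eqref{eq:sperner} into $\Gamma$-orbits. All
five parts of Theorem~\ref{thm:main} follow from the resulting formula.

\section{Short vectors}
\begin{lem}
\label{lem:minkowski}
There are a nonzero $b \in A$ and a $\Gamma$-stable subgroup
$\Lambda \subset b^{-1}A^d$ such that $x \cap \Lambda \neq 0$ for every vertex $x$.
\end{lem}
\begin{proof}
Fix a Haar measure on $V$. The volume of a vertex depends only on its type. So for
$t \in A$ of large absolute value, the covolume of $t^{-1}A^d$ is smaller than the
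volume of every vertex $x$. The map $x \to V/t^{-1}A^d$ is then not injective. Take
$\Lambda=\sum_{\gamma \in \Gamma}\gamma\, t^{-1}A^d$ and $b=at$, with $a$ as in
\eqref{eq:a}.
\end{proof}

We fix such a $\Lambda$. It is discrete in $V$.

\begin{lem}
\label{lem:orbits}
The chambers $\sigma$ for which $\sigma_0 \cap \Lambda$ contains a basis of $V$ form
finitely many $\Gamma$-orbits.
\end{lem}
\begin{proof}
Let $G$ be the set of $g \in b^{-1}\Mat_d(A)$ with $\det g \in \cO \setminus \{0\}$.
These determinants lie in the finite set $b^{-d}A \cap \cO$. By Cramer's rule, there is
a nonzero $b' \in A$ with $b'g^{-1} \in \Mat_d(A)$ for all $g \in G$. Suppose that
$g,g' \in G$ have the same determinant and the same class in the finite group
$b^{-1}\Mat_d(A)/ab'\Mat_d(A)$. Then
\[
g'g^{-1}=1+(g'-g)g^{-1} \in 1+a\Mat_d(A)
\]
has determinant $1$, so it lies in $\Gamma$ by \eqref{eq:a}. Hence $G$ is covered by
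finitely many cosets $\Gamma g_1,\dots,\Gamma g_r$.

Let $g$ be a matrix whose columns form a basis of $V$ contained in
$\sigma_0 \cap \Lambda$. Since $g\cO^d \subset \sigma_0$ and $\nu(\sigma_0)=0$, we have
$g \in G$. So some $\Gamma$-translate of $\sigma_0$ contains one of the lattices
$g_i\cO^d$. The claim follows from \eqref{eq:finite}.
\end{proof}

\section{An explicit formula}
\subsection{}
In each $\Gamma$-orbit of vertices, choose a vertex $x$ and a nonzero vector
$s_x \in x \cap \Lambda$. For $\gamma \in \Gamma$, put
\[
S(\gamma x)=\gamma\,\Gamma_x\, s_x.
\]
This is well defined. For every vertex $y$, the set $S(y)$ is a single
$\Gamma_y$-orbit in $(y \cap \Lambda) \setminus \{0\}$, and $S(\gamma y)=\gamma S(y)$.
Let $\Sigma$ be a set of representatives for the finitely many orbits of
Lemma~\ref{lem:orbits}.

\begin{prop}
\label{prop:formula}
Every $\Gamma$-invariant harmonic function $z$ satisfies
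\begin{equation}
\label{eq:formula}
z=\sum_{\sigma \in \Sigma}\frac{z(\sigma)}{|\Gamma_\sigma|}\,B_\sigma,
\qquad \text{where } \
B_\sigma=\frac{1}{|S(\sigma)|}\sum_{\bv \in S(\sigma)}[\bv]_\Gamma.
\end{equation}
\end{prop}
\begin{proof}
Fix a chamber $\tau$. A chamber $\sigma$ contributes to \eqref{eq:sperner} only if
some $\bv \in S(\sigma)$ is a basis, and then $\sigma \in \Gamma\Sigma$. The
contribution of the orbit of $\sigma \in \Sigma$ is
\[
\frac{1}{|\Gamma_\sigma|}\sum_{\gamma \in \Gamma}
\frac{z(\sigma)}{|S(\sigma)|}\sum_{\bv \in S(\sigma)}[\gamma\bv](\tau)
=\frac{z(\sigma)}{|\Gamma_\sigma|}\,B_\sigma(\tau).
\]
All these sums have finitely many nonzero terms.
\end{proof}

\subsection{Proof of (1)}
Each $B_\sigma$ lies in $\MS(\Gamma) \otimes \Q$. By \eqref{eq:formula}, so does every
$z \in H(\Gamma,\Q)$. \qed

\subsection{Proof of (2)}
Suppose that $\Gamma$ is $p'$-torsion free, so that each $\Gamma_x$ is a finite
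$p$-group. The group $x \cap \Lambda$ is a nonzero finite $\mathbb{F}_p$-vector space.
The number of its nonzero elements is therefore prime to $p$, and $\Gamma_x$ fixes one
of them. Take this vector as $s_x$.

Each $S(\sigma)$ then has one element, so $B_\sigma \in \MS(\Gamma)$. For
$z \in H(\Gamma,\Z)$, the coefficients $z(\sigma)/|\Gamma_\sigma|$ in
\eqref{eq:formula} are integers. Hence $z \in \MS(\Gamma)$. \qed

\section{Transfer}
\label{sec:transfer}
\subsection{Proof of (3)}
The elements of $\bK$ whose component at $\wp$ lies in $\bK_\wp$ form an open subgroup
of $\bK$. So $\Gamma'$ is arithmetic and has finite index in $\Gamma$. It is
$p'$-torsion free because it lies in a pro-$p$ group.

Let $z \in H(\Gamma,\Z)$. Since $|\Gamma'_\sigma|$ divides $|\Gamma_\sigma|$, we have
$z \in H(\Gamma',\Z)$. By (2), $z$ is a finite sum $\sum_i n_i[\bv_i]_{\Gamma'}$ with
$n_i \in \Z$. Adding the translates of this equality by representatives of
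$\Gamma/\Gamma'$ gives
\[
[\Gamma:\Gamma']\,z=\sum_i n_i[\bv_i]_\Gamma,
\]
which lies in $\MS(\Gamma)$. \qed

\subsection{Proof of (4)}
The image of $\bK$ in $\GL_d(F_\wp)$ is compact, so $\Gamma$ lies in a conjugate $U$ of
$\GL_d(\cO_\wp)$. Reduction gives a continuous homomorphism
$\pi:U \to \GL_d(\mathbb{F}_{q_\wp})$ with pro-$p$ kernel. Let $P$ be a Sylow
$p$-subgroup of $\pi(\Gamma)$, and apply (3) to $\bK_\wp=\pi^{-1}(P)$. The index
$[\Gamma:\Gamma']=[\pi(\Gamma):P]$ is prime to $p$ and divides
\[
|\GL_d(\mathbb{F}_{q_\wp})|=q_\wp^{d(d-1)/2}\prod_{i=1}^d(q_\wp^i-1).
\]
Hence it divides $\prod_{i=1}^d(q_\wp^i-1)$. \qed

\section{The case $d=2$}
\label{sec:two}
It remains to prove (5). By \eqref{eq:formula}, it suffices to show that
$B_\sigma \in \MS(\Gamma)$ for every chamber $\sigma$.

Represent the two colours by the integers $0$ and $1$. Then $[u,v](\tau)$ is the colour
of $v$ minus the colour of $u$. It follows that
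\[
[u,v]_\Gamma+[v,w]_\Gamma=[u,w]_\Gamma
\]
for all nonzero $u,v,w \in F^2$. If $\gamma \in \Gamma$ has finite order $k$, then
\[
k\,[v,\gamma v]_\Gamma=\sum_{i=0}^{k-1}[\gamma^i v,\gamma^{i+1}v]_\Gamma
=[v,v]_\Gamma=0,
\]
so the $\Z$-valued function $[v,\gamma v]_\Gamma$ is zero. Consequently $[u,v]_\Gamma$
does not change when $u$ or $v$ is moved by an element of $\Gamma$ of finite order.

Each of $S(\sigma_0)$ and $S(\sigma_1)$ is a single orbit of a finite subgroup of
$\Gamma$. So all the terms $[\bv]_\Gamma$ in the average defining $B_\sigma$ are equal,
and $B_\sigma \in \MS(\Gamma)$. This completes the proof of Theorem~\ref{thm:main}. \qed

\backmatter
\end{document}
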